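\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Reg}{\mathcal R}
\newcommand{\ns}[1]{\|#1\|_{\mathrm s}}
\newcommand{\np}[1]{\|#1\|_{\mathrm p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title[Liquid crystal flow with logarithmic hyperviscosity]
{Partial regularity for three-dimensional liquid crystal flow
with logarithmic hyperviscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ericksen--Leslie system, partial regularity, defect measure,
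Brakke flow, Ginzburg--Landau approximation}

\begin{document}

\begin{abstract}
We prove the existence of a partially regular global solution of the
simplified Ericksen--Leslie system in dimension 3 for arbitrary data of
finite energy, provided that the viscous term is stronger than the
Laplacian by a factor $\log^\beta$ with $\beta>2$. This includes
$(-\Delta)^\alpha$ for every $\alpha>1$. The solution is regular outside
a closed set of measure zero. Its energy defect lies on rectifiable
curves, which act on the fluid by line tension and satisfy, jointly with
the director, a Brakke inequality with transport.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the regularity of nematic liquid crystal flow in
$\Om=(\R/2\pi\mathbb Z)^3$. The state of the material is given by the
velocity $u:\Om\times[0,\infty)\to\R^3$, the pressure $p$, and the
director $d:\Om\times[0,\infty)\to\Sp$, which represents the mean
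orientation of the molecules. They obey the simplified Ericksen--Leslie
system
\begin{gather}
\p_tu+u\cdot\nabla u+Lu+\nabla p=-\dv(\nabla d\odot\nabla d),
\qquad \dv u=0,\label{fluid}\\
\p_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d.\label{director}
\end{gather}
Here $\nabla d\odot\nabla d$ is the matrix $(\p_kd\cdot\p_ld)$, and the
viscous operator $L$ is the Fourier multiplier with symbol
$|\xi|^2g(|\xi|)$, taken to be $0$ at $\xi=0$. We assume that
$g:(0,\infty)\to(0,\infty)$ is smooth and non-decreasing, and that
\begin{gather}
|\rho^kg^{(k)}(\rho)|\le C_k\,g(\rho)\qquad
\text{for }\rho\ge\tfrac12,\ k=1,2,\dots,\label{g1}\\
\int_1^\infty\frac{d\rho}{\rho\sqrt{g(\rho)}}<\infty.\label{g2}
\end{gather}
Examples are $L=(-\Delta)^\alpha$ with $\alpha>1$ and
$L=-\Delta\log^\beta(\ee-\Delta)$ with $\beta>2$. The symbol may equal
$|\xi|^2$ up to any prescribed frequency. The Newtonian model $L=-\Delta$
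of Lin \cite{Lin89} misses \eqref{g2} by a power of the logarithm.
Writing $h=\Delta d+|\nabla d|^2d$, smooth solutions satisfy
\begin{equation}
\frac{d}{dt}\int_\Om\frac{|u|^2+|\nabla d|^2}{2}\,dx
=-\int_\Om|L^{1/2}u|^2+|h|^2\,dx.\label{law}
\end{equation}

The system couples the Navier--Stokes equations with the harmonic map
heat flow. Each of the two has global weak solutions which are regular
outside a small closed set, by Caffarelli--Kohn--Nirenberg \cite{CKN} and
Chen--Struwe \cite{CS}. Whether the coupled system has such solutions in
dimension 3 is a long-standing problem, and so is the size of the set
where energy is lost in its Ginzburg--Landau approximation; see
Lin--Wang \cite[Questions 2.2 and 2.5]{LWsurvey}. Our purpose is to solve
both problems for every $L$ satisfying \eqref{g1}--\eqref{g2}, with no
restriction on the size, range or topology of the data
(Theorem \ref{main}). The director equation is left unchanged. The
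questions of \cite{LWsurvey} are posed for Newtonian viscosity, and we do
not reach that endpoint.

The main point is an upper density ratio bound for the elastic energy.
When $u=0$ it follows from Struwe's monotonicity formula \cite{Struwe}.
Transport adds to this formula the integral of $|u|^2$ against the energy
measure, which may concentrate on curves. The bound on $u$ in
\eqref{law} is of little help, since it is supercritical for this term
even for $L=(-\Delta)^\alpha$ with $\alpha<3/2$. We therefore use the
fluid equation a second time. We estimate the part of $u$ at frequency
$2^j$, and its trace on the energy measure, by the density ratios of
energy and dissipation. The estimate gains a factor $g(2^j)^{-1/2}$,
which is summable by \eqref{g2}. The monotonicity formula then returns a
bound on the same density ratios for a short time. The argument can be
started whenever the dissipation rate is finite, so, as in Leray's
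structure theorem \cite{Leray}, it applies on an open set of times of
full measure.

We mention only the works closest to ours and refer to \cite{LWsurvey}
for the rest. In dimension 2, Lin--Lin--Wang \cite{LLW} and Hong
\cite{Hong} constructed global solutions with finitely many singular
times. In dimension 3, Lin--Liu \cite{LL95,LL96} proved existence and
partial regularity when the constraint $|d|=1$ is replaced by a fixed
penalty. Lin--Wang \cite{LW16} obtained global weak solutions with
$|d|=1$ for directors with values in a hemisphere, where no energy is
lost. The recent work of Brandt--Nguyen \cite{BN} keeps this assumption.
Huang--Lin--Liu--Wang \cite{HLLW} gave examples of blow-up in finite
time. Strengthened viscosity has been studied extensively for the fluid
alone, for instance by Tao \cite{Tao} and
Colombo--De Lellis--Massaccesi \cite{CDM}. For liquid crystals, Li--Wu
\cite{LiWu} proved global smoothness with a fixed penalty when both
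Laplacians are raised to a power at least $5/4$. For the harmonic map
heat flow, the rectifiability and the motion of the defect measure are
due to Lin--Wang \cite{LW02}, following Lin \cite{Lin99}, Ilmanen
\cite{Ilmanen} and Ambrosio--Soner \cite{AS}. In codimension one,
Liu--Sato--Tonegawa \cite{LST1} controlled the transport term in the
monotonicity formula by the Meyers--Ziemer trace inequality \cite{MZ},
and applied this to power-law fluids with exponent above $5/2$ in
dimension 3 \cite{LST2}. Liu--Tonegawa \cite{LT} treated planar Newtonian
two-phase flow. To our knowledge, partial regularity for
\eqref{fluid}--\eqref{director} with general data has not been known for
any of the operators $L$ above.

Section 2 contains the notation and the main theorem. In Section 3 we
construct approximate solutions and record the identities they satisfy.
Section 4 proves the density ratio bound and a small energy regularity
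result. In Section 5 we pass to the limit.

\section{Preliminaries and Main results}

For $\xi\in\R^3$ we write $\xi\cdot\nabla d=\sum_k\xi_k\p_kd$, and
$\langle h,\nabla d\rangle$ is the vector with components $h\cdot\p_kd$.
Functions and measures on $\Om$ are identified with periodic ones on
$\R^3$, where balls and convolutions are taken. For $z=(x,t)$ we set
\[
\|z\|=\max\{|x|,|t|^{1/2}\},\qquad Q_r(z)=B_r(x)\times(t-r^2,t].
\]
Unless indicated otherwise, $C$ and $c$ are positive constants which
depend only on $g$ and on fixed cut-off functions.

\subsection{Function spaces}
Let $\mathcal V$ be the space of smooth divergence free vector fields on
$\Om$, $V$ its closure in $L^2(\Om)^3$, and $\mathbb P$ the orthogonal
projection onto $V$. Fix a radial
$\psi\in C_c^\infty(\{\frac12<|\xi|<2\})$ with
$\sum_{j\ge0}\psi(2^{-j}\xi)=1$ for $|\xi|\ge1$. Let $\Delta_j$ be the
multiplier with symbol $\psi(2^{-j}\xi)$, and let $P_Nf$ be the sum of
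the mean value of $f$ and $\sum_{j=0}^N\Delta_jf$. Put
\[
g_j=g(2^j)/g(1)\ge1,\qquad\lambda_j=4^jg_j.
\]
Since $g$ is non-decreasing, \eqref{g2} gives
\begin{equation}
\sum_{j\ge0}g_j^{-1/2}\le C,\qquad (j+1)\,g_j^{-1/2}\le C.\label{gsum}
\end{equation}
We also have $\|L^{1/2}u\|_{L^2}^2\ge g(1)\|\nabla u\|_{L^2}^2$, and
\eqref{g1} gives $g(2\rho)\le Cg(\rho)$ for $\rho\ge\frac12$.

Suppose that $u$ is weakly continuous in time with values in $V$, so that
$P_Nu$ is continuous. Given a Radon measure $m$ in space-time, we say
that $u$ \emph{has a trace} in $L^2(m)$ if $P_Nu$ converges in $L^2(m)$.
The limit is again denoted by $u$.

\subsection{Measure-theoretic notations}
We write $\Hm^1$ for the one-dimensional Hausdorff measure in space, and
$\mathcal P^3$ for the three-dimensional Hausdorff measure in space-time
with respect to the distance $\|z-z'\|$. A Radon measure $\nu$ is
\emph{$1$-rectifiable} if $\nu=\theta\,\Hm^1\lfloor_\Gamma$ with $\Gamma$
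countably $1$-rectifiable and $\theta>0$. In that case, for $\nu$-a.e.\
$x$ there is a unit vector $\tau(x)$, unique up to sign, such that
\begin{equation}
r^{-1}\nu(x+r\,\cdot)\rightharpoonup\theta(x)\,\Hm^1\lfloor_{\R\tau(x)}
\qquad\text{as }r\to0.\label{tangent}
\end{equation}
We set $\xi^\perp=\xi-(\xi\cdot\tau)\tau$. We use the following facts;
see \cite[Theorem 6.9]{Mattila}, \cite[Section 2.4.3]{EG} and
\cite{Preiss}, respectively.

\begin{thm}\label{gmt}
Let $\nu$ be a Radon measure on $\R^3$.
\begin{enumerate}
\item[(1)] If $\lambda>0$ and
$\limsup_{r\to0}r^{-1}\nu(B_r(x))\le\lambda$ at every point of a Borel
set $A$, then $\nu(A)\le C\lambda\Hm^1(A)$.
\item[(2)] If $f\in L^1_{loc}(\R^3)$, then
$r^{-1}\int_{B_r(x)}|f|\to0$ as $r\to0$ for $\Hm^1$-a.e.\ $x$.
\item[(3)] If $\lim_{r\to0}r^{-1}\nu(B_r(x))$ exists in $(0,\infty)$ for
$\nu$-a.e.\ $x$, then $\nu$ is $1$-rectifiable.
\end{enumerate}
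\end{thm}

\subsection{Weak formulation of the motion of defects}
The elastic energy of our solution has the form
\begin{equation}
\mu_t=\tfrac12|\nabla d(\cdot,t)|^2dx+\nu_t,\label{mu}
\end{equation}
where $\nu_t$ is $1$-rectifiable for a.e.\ $t$. The two parts may exchange
force and energy, so we treat them together, as in \cite{LW02}. We call
$H\in L^2(\nu_tdt)^3$ the \emph{generalized curvature} of the pair
$(d,\nu_t)$ if
\begin{equation}
\begin{split}
\iint\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\Id\big)&:\nabla v\,dxdt
-\iint\tau\otimes\tau:\nabla v\,d\nu_tdt\\
&=-\iint\langle h,\nabla d\rangle\cdot v\,dxdt+\iint H\cdot v\,d\nu_tdt
\end{split}\label{curv}
\end{equation}
for all $v\in C^1_c(\Om\times[0,\infty))^3$. In a region where
$\nabla^2d\in L^2$, the terms containing $d$ cancel and $H$ is the usual
curvature vector of the varifold $\nu_t$. For $\phi\in C^1(\Om)$ define
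\begin{equation}
\begin{split}
\mathcal B_t(\phi)=&\int_\Om(u\cdot\nabla d-h)\cdot
(\phi h+\nabla\phi\cdot\nabla d)\,dx\\
&+\int_\Om(\nabla\phi-\phi H)\cdot(H+u^\perp)\,d\nu_t.
\end{split}\label{B}
\end{equation}
The first integral is the time derivative of
$\frac12\int\phi|\nabla d|^2$ for a smooth solution of \eqref{director}.
The second is that of $\int\phi\,d\Hm^1$ for a smooth closed curve with
normal velocity $H+u^\perp$. It is Brakke's functional \cite{Brakke},
with the transport term included as in \cite{LST2}.

\subsection{The main results}

\begin{thm}\label{main}
Assume \eqref{g1} and \eqref{g2}. Let $u_0\in V$ and
$d_0\in W^{1,2}(\Om;\Sp)$, and set
$E_0=\frac12\int_\Om|u_0|^2+|\nabla d_0|^2dx$. Then there exist
\begin{enumerate}
\item[(a)] $u\in L^\infty([0,\infty);V)$ and
$d\in L^\infty([0,\infty);W^{1,2}(\Om;\Sp))$, weakly continuous in time
with initial values $u_0$ and $d_0$, such that $L^{1/2}u$ and
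$h=\Delta d+|\nabla d|^2d$ belong to $L^2(\Om\times(0,\infty))$,
\item[(b)] a compact set $Z\subset[0,\infty)$ of measure zero and a
closed set $\Sigma\subset\Om\times[0,\infty)$, with time slices
$\Sigma_t$,
\item[(c)] a measurable family of Radon measures $\{\nu_t\}_{t\ge0}$ on
$\Om$
\end{enumerate}
with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma$ has Lebesgue measure zero. Moreover
$\Hm^1(\Sigma_t)<\infty$ for every $t\notin Z$, and
$\mathcal P^3(\Sigma\cap(\Om\times I))<\infty$ for every compact
$I\subset[0,\infty)\setminus Z$.
\item[(ii)] Outside $\Sigma$, the functions $u$, $d$ and all their
spatial derivatives are locally Lipschitz in space-time.
\item[(iii)] For a.e.\ $t$ the measure $\nu_t$ is $1$-rectifiable and
$\spt\nu_t\subset\Sigma_t$. The pair $(d,\nu_t)$ has a generalized
curvature $H$, and $H\cdot\tau=0$.
\item[(iv)] Equation \eqref{director} holds in the sense of
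distributions, and for all $v\in C_c^\infty([0,\infty);\mathcal V)$
\begin{equation}
\begin{split}
\iint u\cdot(Lv-\p_tv)&-u\otimes u:\nabla v\,dxdt
-\int_\Om u_0\cdot v(0)\,dx\\
&=\iint\nabla d\odot\nabla d:\nabla v\,dxdt
-\iint\tau\otimes\tau:\nabla v\,d\nu_tdt.
\end{split}\label{weak}
\end{equation}
\item[(v)] With $\mu_t$ as in \eqref{mu}, for every $T>0$
\[
\frac12\int_\Om|u(T)|^2dx+\mu_T(\Om)
+\int_0^T\!\!\int_\Om|L^{1/2}u|^2+|h|^2\,dxdt
+\int_0^T\!\!\int_\Om|H|^2d\nu_tdt\le E_0.
\]
\item[(vi)] If $[t_1,t_2]\subset[0,\infty)\setminus Z$, then $u$ has a
trace in $L^2(\mu_tdt)$ on $\Om\times[t_1,t_2]$, and for every
non-negative $\phi\in C^1(\Om)$
\[
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\le\int_{t_1}^{t_2}\mathcal B_t(\phi)\,dt.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The last term of \eqref{weak} is a line tension supported in $\Sigma$.
Thus $(u,d)$ is a regular solution of \eqref{fluid}--\eqref{director}
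itself on an open set of full measure. We do not claim that $\nu_t=0$.
The proof shows that $\nu_tdt$ and $(\Id-\tau\otimes\tau)\nu_tdt$ are the
defect measures of the energy and of $\nabla d\odot\nabla d$ for the
approximation of Section 3. Away from the times in $Z$, the size of
$\Sigma$ is the same as in \cite{CS}.
\end{rem}

\begin{rem}
For $L=-\Delta$ the series in \eqref{gsum} diverges and our proof of the
density ratio bound fails. Curves in $\R^3$ have zero $W^{1,2}$ capacity,
so in that case there is no evident meaning for the trace in (vi) either.
We do not know whether the exponent $2$ in the condition $\beta>2$ can be
lowered.
\end{rem}

\section{Existence of approximate solution}

We use the Ginzburg--Landau penalty as in \cite{CS,LL95}. As in
\cite{LST2}, both coupling terms are mollified by the same kernel, which
preserves the energy equality. Fix an even non-negative
$\zeta\in C_c^\infty(B_1(0))$ with integral $1$. For $0<\eps\le1$ let $J$
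be the convolution with $\eps^{-6}\zeta(\cdot/\eps^2)$, and set
\begin{gather*}
U=Ju,\qquad F=\frac{(1-|d|^2)^2}{4\eps^2},\qquad
\sigma=\frac{1-|d|^2}{\eps^2},\qquad h=\Delta d+\sigma d,\\
e=\tfrac12|\nabla d|^2+F,\qquad S=\nabla d\odot\nabla d-e\,\Id.
\end{gather*}
In Sections 3 and 4 the dependence on $\eps$ is not displayed. Direct
differentiation gives
\begin{equation}
\dv S=\langle h,\nabla d\rangle.\label{divS}
\end{equation}
The approximate problem is
\begin{gather}
\p_tu+Lu=-\mathbb P\big(U\cdot\nabla u+J\langle h,\nabla d\rangle\big),
\label{ap1}\\
\p_td+U\cdot\nabla d=h,\qquad (u,d)|_{t=0}=(Ju_0,Jd_0).\label{ap2}
\end{gather}
For a smooth solution and a weight $\phi(x,t)$, integration by parts
gives
\begin{equation}
\frac{d}{dt}\int\phi e\,dx=\int e\,\p_t\phi
+(U\cdot\nabla d-h)\cdot(\phi h+\nabla\phi\cdot\nabla d)\,dx.\label{local}
\end{equation}
The integrals are over $\Om$ if $\phi$ is periodic, and over $\R^3$ if it
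decays rapidly.

\begin{thm}\label{approx}
Problem \eqref{ap1}--\eqref{ap2} has a smooth solution on
$\Om\times[0,\infty)$ with $\dv u=0$ and $|d|\le1$. For all $T\ge0$,
\begin{equation}
\int_\Om\tfrac12|u(T)|^2+e(T)\,dx
+\int_0^T\!\!\int_\Om|L^{1/2}u|^2+|h|^2\,dxdt\le(1+2\eps^2)E_0.
\label{energy}
\end{equation}
\end{thm}

\begin{proof}
For $m\ge3$ the nonlinear terms are locally Lipschitz from
$W^{m,2}\times W^{m+1,2}$ to $W^{m-1,2}\times W^{m,2}$. The semigroups
$\ee^{-tL}$ and $\ee^{t\Delta}$ gain one derivative at the cost of a
factor $Ct^{-1/2}$ for $t\le1$. The contraction principle gives a local
smooth solution, which continues as long as these norms are bounded.
Since
\[
(\p_t+U\cdot\nabla-\Delta)(|d|^2-1)\le-2\eps^{-2}|d|^2(|d|^2-1),
\]
the maximum principle gives $|d|\le1$.

Test \eqref{ap1} with $u$ and add \eqref{local} with $\phi=1$. The
coupling terms cancel because $J$ is self-adjoint, so the left-hand side
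of \eqref{energy} equals the initial energy. We have
$1-|Jd_0|^2\le2|d_0-Jd_0|$ and
$\|d_0-Jd_0\|_{L^2}\le\eps^2\|\nabla d_0\|_{L^2}$. Hence
$\int F\le2\eps^2E_0$ at $t=0$, and \eqref{energy} follows.

By \eqref{energy}, every spatial derivative of $U$ is bounded for fixed
$\eps$. Together with $|d|\le1$, the standard energy estimates give
$\frac d{dt}\|d\|^2_{W^{m,2}}\le C(\eps,m,E_0)\|d\|^2_{W^{m,2}}$ for all
$m$. Then \eqref{ap1} is a linear equation for $u$ whose drift and force
are bounded in every $W^{m,2}$ on finite time intervals, so the same
holds for $u$. Thus the solution is global.
\end{proof}

We next record three inequalities. The first is the monotonicity formula
on a time slice, used for liquid crystals in \cite{LW16}. For $U=0$ the
other two are the monotonicity formula and the Bochner inequality of
\cite{Struwe,CS}. For $t<s$ put
\[
\Phi_{y,s}(x,t)=\frac{1}{(4\pi)^{3/2}(s-t)^{1/2}}
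\exp\Big(-\frac{|x-y|^2}{4(s-t)}\Big),\qquad
\Theta(y,s;t)=\int_{\R^3}(\Phi_{y,s}\,e)(x,t)\,dx.
\]

\begin{lemma}\label{ineq}
The solution of Theorem \ref{approx} has the following properties.
\begin{enumerate}
\item[(1)] For each $y$ and $t$, the function
$\big(r^{-1}\int_{B_r(y)}e\,dx\big)^{1/2}+\sqrt{2r}\,\|h\|_{L^2(\Om)}$
is non-decreasing in $r\in(0,1]$.
\item[(2)] With $\Phi=\Phi_{y,s}$ and $q=h+\nabla\log\Phi\cdot\nabla d$,
\begin{equation}
\frac{d}{dt}\Theta(y,s;t)+\frac12\int_{\R^3}\Phi|q|^2dx
\le\int_{\R^3}\Phi|U|^2e\,dx.\label{mono}
\end{equation}
\item[(3)] We have
\begin{equation}
(\p_t+U\cdot\nabla-\Delta)e+|\nabla^2d|^2+\tfrac14\sigma^2
\le Ce^2+2|\nabla U|e.\label{bochner}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m(r)=\int_{B_r(y)}e$. Multiply \eqref{divS} by $x-y$, integrate
over $B_r(y)$, and use $\operatorname{tr}S=-e-2F$. This gives
\[
rm'-m=r\int_{\p B_r}|\p_rd|^2+2\int_{B_r}F
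-\int_{B_r}(x-y)\cdot\langle h,\nabla d\rangle
\ge-r\|h\|_{L^2}\sqrt{2m}.
\]
Thus $(\sqrt{m/r})'\ge-\|h\|_{L^2}/\sqrt{2r}$ wherever $m>0$.

(2) By \eqref{divS},
$\int h\cdot(\nabla\Phi\cdot\nabla d)
=\int e\Delta\Phi-\nabla^2\Phi:\nabla d\odot\nabla d$. Therefore
\eqref{local} can be written as
\[
\frac{d\Theta}{dt}=\int e(\p_t+\Delta)\Phi
-\Phi\,\nabla^2\log\Phi:\nabla d\odot\nabla d
-\Phi|q|^2+\Phi\,(U\cdot\nabla d)\cdot q\,dx.
\]
We have $(\p_t+\Delta)\Phi=-\Phi/(s-t)$ and
$\nabla^2\log\Phi=-\Id/(2(s-t))$, so the first two terms add up to
$-\Phi F/(s-t)\le0$. The last term is at most
$\frac12\Phi|q|^2+\Phi|U|^2e$.

(3) Differentiating \eqref{ap2}, we find
\[
(\p_t+U\cdot\nabla-\Delta)e+|\nabla^2d|^2+\sigma^2|d|^2
+\frac4{\eps^2}|\langle d,\nabla d\rangle|^2
=2\sigma|\nabla d|^2-\nabla U:\nabla d\odot\nabla d.
\]
Where $|d|^2\ge\frac12$, use
$2\sigma|\nabla d|^2\le\frac14\sigma^2+4|\nabla d|^4$. Elsewhere
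$0\le\sigma\le8F\le8e$.
\end{proof}

\section{Density ratio bound and small energy regularity}

Let $(u,d)$ be the solution of Theorem \ref{approx}. In this section we
choose an arbitrary time $t_0\ge0$ as the new origin of time, and assume
that for some $K\ge1$
\begin{equation}
\|u(0)\|_{W^{1,2}(\Om)}^2+\int_\Om e(0)\,dx+\|h(0)\|_{L^2(\Om)}^2\le K^2.
\label{start}
\end{equation}
We work on an interval $[0,T]$ with $T\le1$ and set all functions equal
to zero at other times. Define the slice and parabolic Morrey norms by
\[
\ns f^2=\sup_{x,\,t,\,0<r\le1}\frac1r\int_{B_r(x)}|f(\cdot,t)|^2,\qquad
\np f^2=\sup_{z,\,0<r\le1}\frac1r\int_{Q_r(z)}|f|^2.
\]
For the use of such norms in the Navier--Stokes equations see Kato
\cite{Kato}. The quantity to be bounded is
\[
M=M(T)=\ns u+\ns{\sqrt e}+\np{\nabla u}+\np h.
\]
The size of a drift $f$ is measured by the seminorms
$X=\sum_{k\ge0}X_k$ and $Y=\sum_{k\ge0}Y_k$, where
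\[
X_k(f)=\sup_z\Big(2^k\!\int_{Q_{2^{-k}}(z)}|f|^2e\Big)^{1/2},\qquad
Y_k(f)=\sup_z\int_{Q_{2^{-k}}(z)}2^{4k}|f|+2^{3k}|\nabla f|.
\]
For $4^{-k-1}<s-t\le4^{-k}$ we have
$\Phi_{y,s}\le C2^k\exp(-4^{k-1}|x-y|^2)$. We cover $\R^3$ by a lattice
of balls of radius $2^{-k}$, use unit balls for $1<s-t\le2$, and sum over
$k$. This gives
\begin{equation}
\int_0^s\!\!\int_{\R^3}\Phi_{y,s}|U|^2e\,dxdt\le CX(U)^2\qquad(0<s\le2).
\label{useX}
\end{equation}
Similarly, a decomposition of $Q_1(z)$ into dyadic shells gives
\begin{equation}
\int_{Q_1(z)}\frac{|U(z')|}{\|z-z'\|^4}
+\frac{|\nabla U(z')|}{\|z-z'\|^3}\,dz'\le CY(U).\label{useY}
\end{equation}

\begin{thm}\label{density}
For $K\ge1$ and $0<\eta<1$ there is $T=T(K,\eta,g)\in(0,1]$, independent
of $\eps$, such that \eqref{start} implies
\begin{gather}
M\le CK,\qquad X(U)+Y(U)\le\eta,\label{bound}\\
\Big(\int_0^T\!\!\int_\Om|\Delta_jU|^2e\,dxdt\Big)^{1/2}
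\le CK^3\big(g_j^{-1/2}+2^{-j/2}\big)\qquad(j\ge0).\label{tail}
\end{gather}
\end{thm}

For the proof write $u=w+v$, where $w(t)=\ee^{-tL}u(0)$ and
\[
v(t)=-\int_0^t\ee^{-(t-s)L}\,\mathbb P
\big(U\cdot\nabla u+J\langle h,\nabla d\rangle\big)(s)\,ds.
\]
By \eqref{divS} and $\dv U=0$ the force is a divergence. Hence $v$ has
mean zero and $v=\sum_{j\ge0}\Delta_jv$. The following lemma, valid for
any $T\le1$, is the main step.

\begin{lemma}\label{pieces}
Let $\gamma_j=\min\{g_j^{-1/2},2^j\sqrt T\}$, and let $v_j$ be either
$\Delta_jv$ or $J\Delta_jv$. Then
\[
\ns{v_j}+\np{\nabla v_j}+Y(v_j)\le C\gamma_jM^2,\qquad
X(v_j)\le C\gamma_jM^3.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K_j(\cdot,t)$ be the convolution kernel on $\R^3$ of
$J^l\Delta_j\mathbb P\ee^{-tL}$, where $l\in\{0,1,2\}$. On the support of
$\psi(2^{-j}\cdot)$ the symbol of $L$ is comparable to $\lambda_j$, and
by \eqref{g1} its derivatives of order $n$ are at most
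$C_n2^{-jn}\lambda_j$. The derivatives of order $n$ of the symbols of
$\mathbb P$ and $J$ are at most $C_n|\xi|^{-n}$, uniformly in $\eps$.
Those of the full symbol are therefore at most
$C_n2^{-jn}\ee^{-c\lambda_jt}$. Integration by parts in the inverse
Fourier transform gives, for all $m,n\ge0$,
\begin{equation}
|\nabla^m\mathcal K_j(x,t)|
\le C_{m,n}2^{(3+m)j}(1+2^j|x|)^{-n}\ee^{-c\lambda_jt}.\label{kernel}
\end{equation}
Define
\[
\kappa_j(x,t)=2^{3j}(1+2^j|x|)^{-5}\ee^{-c\lambda_jt}\quad(t>0),\qquad
\kappa_j=0\quad(t\le0),
\]
and let $*$ denote convolution in space-time. Put
$a=|u|+|U|+\sqrt e$ and $b=|\nabla u|+|h|$. Since $\ns U\le\ns u$, we
have $\ns a\le2M$ and $\np b\le M$.

\emph{Pointwise bounds.} A covering by balls of radius $2^{-j}$ shows
that for $t\le T$
\begin{equation}
\kappa_j*a^2\le C4^jM^2\min\{\lambda_j^{-1},T\}=C\gamma_j^2M^2.\label{ka}
\end{equation}
The terms $U\cdot\nabla u$ and $\langle h,\nabla d\rangle$ are
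divergences of tensors bounded by $Ca^2$. Moving the divergence to the
kernel, we obtain
\begin{equation}
|v_j|+2^{-j}|\nabla v_j|\le C2^j\kappa_j*a^2\le C2^j\gamma_j^2M^2.
\label{pt1}
\end{equation}
The same terms are also bounded by $Cab$. With $f_j=\kappa_j*b^2$, the
Cauchy--Schwarz inequality and \eqref{ka} give
\begin{equation}
|v_j|+2^{-j}|\nabla v_j|\le C\kappa_j*(ab)\le C\gamma_jMf_j^{1/2}.
\label{pt2}
\end{equation}

\emph{Integrals of $f_j$.} Since $\|\kappa_j\|_{L^1}\le C/\lambda_j$,
Fubini's theorem gives
\begin{equation}
\int_{Q_r(z)}f_j\le C\lambda_j^{-1}M^2r\qquad(0<r\le1).\label{f1}
\end{equation}
Now let $2^{-j}\le r\le1$, so that $\lambda_jr^2\ge1$. Splitting the time
integral in $f_j$ into intervals of length $r^2$, we find
\begin{equation}
\int_{B_r(x)}f_j(\cdot,t)\le C\sum_{n\ge0}\ee^{-cn\lambda_jr^2}M^2r
\le CM^2r.\label{f2}
\end{equation}
A spatial translation of length at most $2^{-j}$ changes $\kappa_j$ by a
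bounded factor. Hence
$f_j(y,t)\le C2^{3j}\int_{B_{2^{-j}}(y)}f_j(\cdot,t)$. The integral of
$e$ over a ball of radius $2^{-j}$ is at most $2^{-j}M^2$, so Fubini's
theorem gives the trace inequality
\[
\int_{B_r(x)}f_je\le C4^jM^2\int_{B_{2r}(x)}f_j
\]
at each time. We integrate in time and apply \eqref{f1} on a bounded
number of cylinders to get
\begin{equation}
\int_{Q_r(z)}f_je\le Cg_j^{-1}M^4r\qquad(2^{-j}\le r\le1).\label{f3}
\end{equation}

\emph{Conclusion.} Note that $\gamma_j\le1$. The bound for $\ns{v_j}$
follows from \eqref{pt1} for radii $r\le2^{-j}$, and from \eqref{pt2} and
\eqref{f2} for larger radii. By \eqref{pt2} and \eqref{f1},
\begin{equation}
2^j\np{v_j}+\np{\nabla v_j}\le C\gamma_jg_j^{-1/2}M^2.\label{vp}
\end{equation}
For $k\ge j$, \eqref{pt1} gives
\[
X_k(v_j)\le C2^{j-k}\gamma_j^2M^3,\qquad
Y_k(v_j)\le C2^{j-k}\gamma_j^2M^2.
\]
For $k<j$ we use \eqref{pt2} and \eqref{f3} for $X_k$. For $Y_k$ we use
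\eqref{vp} and $\int_{Q_r}|f|\le Cr^3\np f$. The result is
\[
X_k(v_j)\le C\gamma_jg_j^{-1/2}M^3,\qquad
Y_k(v_j)\le C\gamma_jg_j^{-1/2}M^2.
\]
There are $j$ such indices $k$, and $jg_j^{-1/2}\le C$ by \eqref{gsum}.
Summation over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
We first estimate $w$; all bounds hold for $Jw$ as well. From
$\|w(t)\|_{W^{1,2}}\le K$ and $W^{1,2}\subset L^3$ we get
$\ns w+\np{\nabla w}\le CK$. The Cauchy--Schwarz inequality for the
Fourier series gives
\begin{equation}
\|\Delta_jw(t)\|_{L^\infty}+2^{-j}\|\nabla\Delta_jw(t)\|_{L^\infty}
\le CK2^{j/2}\ee^{-c4^jt}.\label{wj}
\end{equation}
Thus $|w|\le CKt^{-1/4}$ and $|\nabla w|\le CKt^{-3/4}$. With
$\ell_k=\min\{4^{-k},T\}$ it follows that
\[
X_k(Jw)\le CKM\ell_k^{1/4},\qquad Y_k(Jw)\le CK\ell_k^{1/4},\qquad
\sum_{k\ge0}\ell_k^{1/4}\le CT^{1/8}.
\]
Set $\delta(T)=T^{1/8}+\sum_j\gamma_j$. This is increasing in $T$, and it
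tends to $0$ as $T\to0$ by \eqref{gsum} and dominated convergence.
Summing Lemma \ref{pieces} over $j$, we obtain
\begin{equation}
\ns u+\np{\nabla u}\le CK+C\delta M^2,\qquad
X(U)+Y(U)\le C\delta\,(K+M)^3.\label{half1}
\end{equation}

We turn to the director. Lemma \ref{ineq}(1) and \eqref{start} give
$\int_{B_r(y)}e(0)\le CK^2r$ for $r\le1$. Hence $\Theta(y,s;0)\le CK^2$
for $0<s\le2$. Let $t\le T$, $r\le1$ and $s=t+r^2$. By \eqref{mono} and
\eqref{useX},
\[
\Theta(y,s;t)+\frac12\int_0^t\!\!\int_{\R^3}\Phi_{y,s}|q|^2
\le CK^2+CX(U)^2.
\]
On $Q_r(y,t)$ we have $\Phi_{y,s}\ge c/r$ and
$|h|^2\le2|q|^2+Cr^{-2}e$. The first term on the left therefore bounds
$\ns{\sqrt e}$, and then the second bounds $\np h$:
\begin{equation}
\ns{\sqrt e}+\np h\le CK+CX(U).\label{half2}
\end{equation}

By \eqref{half1} and \eqref{half2} there is $C_1=C_1(g)\ge1$ such that,
for every $T\le1$,
\[
M\le C_1K+C_1\delta\,(K+M)^3,\qquad X(U)+Y(U)\le C_1\delta\,(K+M)^3.
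\]
Choose $T$ with $C_1\delta(T)(K+2C_1K)^3\le\eta$. The solution is smooth,
so $M(T')$ is finite, non-decreasing and continuous in $T'\in(0,T]$. The
first inequality shows that $M(T')<2C_1K$ for small $T'$, and that
$M(T')=2C_1K$ is impossible for $T'\le T$. This proves \eqref{bound}.

Finally, the contribution of $J\Delta_jv$ to \eqref{tail} is at most
$CX_0(J\Delta_jv)\le CK^3g_j^{-1/2}$. That of $J\Delta_jw$ is at most
$CK^22^{-j/2}$ by \eqref{wj}.
\end{proof}

The next result extends the small energy regularity theorem of \cite{CS}.
As there, we use Schoen's choice of a maximum point \cite{Schoen}.

\begin{prop}\label{small}
There is $\eta_0=\eta_0(g)\in(0,1)$ with the following property. Assume
\eqref{start} and let $T=T(K,\eta_0,g)$. Let $z_0=(y_0,s_0)$, $R>0$ and
$t_*$ satisfy $0\le t_*\le s_0-2R^2$ and $s_0\le T$. If
\[
\Theta(y,s;t_*)\le\eta_0\qquad\text{whenever }|y-y_0|\le R,\
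|s-s_0|\le R^2,
\]
then $e\le16R^{-2}$ on $Q_{R/2}(z_0)$ and $|u|\le C(K,R,g)$ on
$Q_{R/4}(z_0)$.
\end{prop}

\begin{proof}
Apply \eqref{mono}, \eqref{useX} and \eqref{bound} between the times
$t_*$ and $t$, with $s=t+\rho^2$. This gives
\begin{equation}
\int_{B_\rho(y)}e(\cdot,t)\le C\eta_0\rho\qquad
\text{for }(y,t)\in Q_R(z_0),\ 0<\rho\le R.\label{smallratio}
\end{equation}
Let $r_0\in[0,R]$ maximize $(R-r)^2\max_{\overline{Q_r(z_0)}}e$, where
$\overline{Q_0(z_0)}=\{z_0\}$. We may assume that the maximum is
positive. Let $e_1=e(z_1)$ be the maximum of $e$ on
$\overline{Q_{r_0}(z_0)}$, and put $\rho_0=(R-r_0)/2$. Then $e\le4e_1$ on
$Q_{\rho_0}(z_1)$. The bound for $e$ follows if we show that
$e_1\rho_0^2\le1$.

Let $\rho\le\rho_0$, and let $\Psi$ be the backward heat kernel with pole
at $z_1$. Let $\chi$ be a standard cut-off function which equals $1$ on
$Q_{\rho/2}(z_1)$ and vanishes near the parabolic boundary of
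$Q_\rho(z_1)$. On this cylinder,
\[
|(\p_t+\Delta)(\chi\Psi)|\le C\rho^{-5},\qquad
\Psi\le C\|z-z_1\|^{-3},\qquad|\nabla(\chi\Psi)|\le C\|z-z_1\|^{-4}.
\]
Multiply \eqref{bochner} by $\chi\Psi$ and integrate by parts, using
$\dv U=0$. With \eqref{useY} and \eqref{smallratio} we obtain
\begin{align*}
e_1&\le\int_{Q_\rho(z_1)}C\rho^{-5}e+|U||\nabla(\chi\Psi)|e
+\Psi\,(Ce^2+2|\nabla U|e)\\
&\le C\big(\eta_0\rho^{-2}+\eta_0e_1+\rho^2e_1^2\big).
\end{align*}
If $e_1\rho_0^2>1$, we can take $\rho^2=\sqrt{\eta_0}/e_1$ and get
$1\le C\sqrt{\eta_0}$. This is false when $\eta_0$ is small.

We now bound $u$. The divergence form of the force, \eqref{kernel}, and
the inequality $\sum_j2^j\kappa_j(z)\le C\|z\|^{-4}$ give
\[
|v(z)|\le C\int_{\R^3\times(0,t)}
\frac{(|U||u|+e)(z')}{\|z-z'\|^4}\,dz',\qquad z=(x,t).
\]
Put $N(r)=\sup_{Q_r(z_0)}|u|$, and let $z\in Q_r(z_0)$ with
$r+\rho\le R/2$. By \eqref{useY} and the bound for $e$, the integral over
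$Q_\rho(z)$ is at most $C\eta_0N(r+\rho)+C\rho R^{-2}$. Since
$\int_{Q_{r'}}a^2\le CK^2(r')^3$ for $r'\le1$, a dyadic decomposition
bounds the remaining integral by $CK^2/\rho$. Also $|w|\le CKR^{-1/2}$ on
$Q_R(z_0)$. If $\eta_0$ is small, we conclude that
\[
N(r)\le\tfrac14N(r+\rho)+C(K,R,g)\rho^{-1}.
\]
Iterate this along the radii $R/2-2^{-n}R/4$, $n\ge0$. Since $N(R/2)$ is
finite and $\sum_n4^{-n}2^n<\infty$, we get $N(R/4)\le C(K,R,g)$.
\end{proof}

\section{Proof of main theorem}

We return to the original time variable. Take $\eps_i\to0$ and mark the
quantities of Section 3 with the index $i$. We pass to subsequences
without relabeling, and write $\mu_t^i=e_i(\cdot,t)\,dx$. The energy in
\eqref{energy} is at most $3E_0$.

We first choose the times at which Section 4 applies. Let $K$ be a
positive integer with $K^2\ge12E_0$, and put
$\ell=\ell_K=\min\{T(K,\eta_0,g)/3,1/K\}$. For an integer $m\ge0$, call
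$(K,m)$ \emph{good for $i$} if
\[
\|\nabla u_i(t_0)\|_{L^2}^2+\|h_i(t_0)\|_{L^2}^2\le K^2/2\qquad
\text{for some }t_0\in[m\ell,(m+1)\ell].
\]
Then \eqref{start} holds at $t_0$, and the interval of
Theorem \ref{density} contains
\[
I_{K,m}=((m+1)\ell,(m+3)\ell).
\]
By \eqref{energy}, for each $i$ and $K$ at most $CE_0/(K^2\ell)$ values of
$m$ are not good. By a diagonal argument we may assume that each pair is
either good for all large $i$ or good for only finitely many $i$. In the
first case we call $I_{K,m}$ a \emph{good interval}. Let $G$ be the union
of the good intervals and $Z=[0,\infty)\setminus G$. For each $K$, the
closed set $Z$ is covered by at most $1+CE_0/(K^2\ell_K)$ intervals of
length $\ell_K$. Hence $Z$ is compact, and letting $K\to\infty$ shows that
it has measure zero.

\begin{prop}\label{limit}
There are $u,d$ as in Theorem \ref{main}(a), satisfying
\eqref{director}, and Radon measures $\{\mu_t\}_{t\in G}$ such that along
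a subsequence
\begin{enumerate}
\item[(1)] $u_i,U_i\to u$ and $d_i\to d$ in
$L^2_{loc}(\Om\times[0,\infty))$, and $h_i\rightharpoonup h$ in $L^2$;
\item[(2)] for every $t$, $u_i(t)\rightharpoonup u(t)$ in $L^2$ and
$d_i(t)\rightharpoonup d(t)$ in $W^{1,2}$;
\item[(3)] $P_NU_i\to P_Nu$ locally uniformly for every $N$;
\item[(4)] $\mu_t^i\rightharpoonup\mu_t$ for every $t\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{divS}, \eqref{ap1} and \eqref{energy}, each Fourier coefficient
of $u_i$ is bounded and Lipschitz in time, uniformly in $i$. We may assume
that all of them converge locally uniformly. Together with the bounds in
\eqref{energy}, this proves the assertions on $u_i$ and $U_i$. Next,
$d_i$ is bounded in $L^\infty(W^{1,2})$ and $\p_td_i$ is bounded in
$L^2_{loc}(L^1)$. Thus $d_i\to d$ in $L^2(\Om)$, locally uniformly in
time. The bound on $\int F_i$ gives $|d|=1$.

Let $h$ be a weak limit of $h_i$. Then $\p_td+u\cdot\nabla d=h$. In
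particular $d\in W^{1,1}_{loc}$ in space-time and $h\cdot d=0$. Following
Chen \cite{Chen}, we pass to the limit in
$d_i\times h_i=\sum_k\p_k(d_i\times\p_kd_i)$ and test the result with
$d\times\xi$, where $\xi$ is smooth. This gives
\[
\iint h\cdot\xi=\iint|\nabla d|^2d\cdot\xi-\nabla d:\nabla\xi.
\]
Hence $h=\Delta d+|\nabla d|^2d$, and \eqref{director} holds.

For $\phi\in C^1(\Om)$, \eqref{local} gives
\[
\Big|\frac d{dt}\mu_t^i(\phi)\Big|
\le C\|\phi\|_{C^1}\int_\Om|h_i|^2+e_i+|U_i|^2e_i\,dx.
\]
By \eqref{energy} and \eqref{bound}, the right-hand side is bounded in
$L^1(I)$ for each good interval $I$. Helly's selection theorem, applied to
a countable dense set of $\phi$ and to the countably many good intervals,
proves (4).
\end{proof}

For $t\in G$ define $\nu_t$ by \eqref{mu}. It is non-negative by lower
semicontinuity. For $t\in Z$ set $\nu_t=0$ and define $\mu_t$ by
\eqref{mu}. On a good interval $I_{K,m}$, \eqref{bound} gives
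\begin{equation}
\mu_t(B_r(x))\le CK^2r\qquad(0<r\le1).\label{limdens}
\end{equation}
From now on $\Theta(y,s;t)=\int_{\R^3}\Phi_{y,s}(\cdot,t)\,d\mu_t$. Let
$\Reg$ be the set of all $(y,s)$ for which there is $t<s$ such that $t$
and $s$ lie in a common good interval and $\Theta(y,s;t)<\eta_0$. It is
open, since $\Theta$ is continuous in $(y,s)$. We define
\[
\Sigma=(\Om\times[0,\infty))\setminus\Reg.
\]

\begin{prop}\label{singular}
Theorem \ref{main}(i) holds. The functions $u$ and $\nabla d$ are locally
bounded in $\Reg$, and $\nabla d_i\to\nabla d$ in $L^2_{loc}(\Reg)$.
Moreover $\spt\nu_t\subset\Sigma_t$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Let $I=I_{K,m}$ be good. Suppose that $t,s\in I$ satisfy
$r^2\le s-t\le2r^2$ and that $(y,s)\in\Sigma$. By \eqref{limdens}, for
$\Lambda\ge1$,
\[
\eta_0\le\Theta(y,s;t)\le Cr^{-1}\mu_t(B_{\Lambda r}(y))
+CK^2\ee^{-\Lambda^2/16}.
\]
For a suitable $\Lambda=\Lambda(K,g)$ we get
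$\mu_t(B_{\Lambda r}(y))\ge cr$. Fix $t$ and $r\le1/\Lambda$, and take a
maximal disjoint family of these balls in $\Om$. It has at most $CE_0/r$
members, and the concentric balls of radius $2\Lambda r$ cover $\Sigma_s$
for all $s\in I\cap[t+r^2,t+2r^2]$. It follows that
$\Hm^1(\Sigma_s)\le C\Lambda E_0$ for $s\in I$. It also follows that, for
compact $I'\subset I$ and small $r$, the set $\Sigma\cap(\Om\times I')$ is
covered by $CE_0r^{-3}$ sets of parabolic diameter at most $4\Lambda r$.
Since $Z$ is a null set, this proves (i).

Now let $(y_0,s')\in\Reg$, with $\Theta(y_0,s';t_*)<\eta_0$. By
Proposition \ref{limit}(4), $\Theta_i(y,s;t_*)\to\Theta(y,s;t_*)$ locally
uniformly for $s>t_*$. Thus Proposition \ref{small} applies for all large
$i$, with a fixed small $R$ and $s_0=s'+R^2/32$. It bounds $e_i$ and
$|u_i|$ uniformly in a neighborhood of $(y_0,s')$.

Multiply \eqref{bochner} by a cut-off function supported in this
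neighborhood and integrate by parts. Since $U_i$ and $\nabla U_i$ are
locally bounded in $L^2$, we see that $\nabla^2d_i$ and $\sigma_i$ are
bounded in $L^2_{loc}(\Reg)$. Interpolation gives
$\nabla d_i\to\nabla d$ in $L^2_{loc}(\Reg)$, and
$F_i=\eps_i^2\sigma_i^2/4\to0$ in $L^1_{loc}(\Reg)$. Hence $\nu_tdt$
vanishes on $\Reg$.
\end{proof}

We identify the defect by a blow-up argument on time slices, of the kind
used in \cite{AS,Lin99,LW02}.

\begin{prop}\label{defect}
For a.e.\ $t$ the measure $\nu_t$ is $1$-rectifiable, and
\begin{equation}
\nabla d_i\odot\nabla d_i\,dxdt\rightharpoonup
\nabla d\odot\nabla d\,dxdt+(\Id-\tau\otimes\tau)\,d\nu_tdt.
\label{stress}
\end{equation}
\end{prop}

\begin{proof}
Fix $t\in G$ with $\spt\nu_t\subset\Sigma_t$ and
$\liminf_i\|h_i(t)\|_{L^2}<\infty$. By Fatou's lemma, almost every $t$ is
of this kind. Consider any subsequence on which $\|h_i(t)\|_{L^2}$ is
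bounded, say by $\Lambda$. Lemma \ref{ineq}(1) implies that
$(r^{-1}\mu_t(B_r(x)))^{1/2}+\sqrt{2r}\,\Lambda$ is non-decreasing in $r$.
Hence $\lim_{r\to0}r^{-1}\mu_t(B_r(x))$ exists and is finite for every
$x$.

By \eqref{limdens} and Theorem \ref{gmt}(1), $\nu_t$ vanishes on
$\Hm^1$-null sets. Theorem \ref{gmt}(2) therefore gives
\begin{equation}
r^{-1}\int_{B_r(x)}|\nabla d(t)|^2\to0\qquad\text{for $\nu_t$-a.e.\ }x.
\label{body}
\end{equation}
Thus $\lim_{r\to0}r^{-1}\nu_t(B_r(x))$ exists $\nu_t$-a.e. Since
$\Hm^1(\Sigma_t)<\infty$, Theorem \ref{gmt}(1) with $\lambda\to0$ shows
that this limit is positive $\nu_t$-a.e. By Theorem \ref{gmt}(3), $\nu_t$
is $1$-rectifiable.

Along a further subsequence,
$\nabla(d_i-d)\odot\nabla(d_i-d)\,dx\rightharpoonup A\,\nu_t$ at time
$t$, where $A(x)$ is symmetric, $A\ge0$ and $\operatorname{tr}A\le2$. Then
$S_i(t)\,dx$ converges to
\[
\overline S=\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\Id\big)dx
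+(A-\Id)\,\nu_t.
\]
By \eqref{divS}, for $\xi\in C_c^1(B_1(x))^3$,
\[
\Big|\int\nabla\xi:d\overline S\Big|
\le\Lambda\Big(2\int|\xi|^2d\mu_t\Big)^{1/2}.
\]
Let $x$ be a $\nu_t$-Lebesgue point of $A$ at which \eqref{tangent} and
\eqref{body} hold. Take $\xi=\xi_0((\cdot-x)/r)$ with
$\xi_0\in C_c^1(B_1(0))^3$. The right-hand side is $O(r^{1/2})$, so
letting $r\to0$ gives
\[
\int_{\R\tau(x)}(A(x)-\Id):\nabla\xi_0\,d\Hm^1=0.
\]
Choose $\xi_0(y)=(n\cdot y)\chi(y)n'$, where $n\perp\tau(x)$,
$n'\in\R^3$, and $\chi$ is a cut-off function. We find that $A(x)n=n$ for
all $n\perp\tau(x)$. Since $A\ge0$ and $\operatorname{tr}A\le2$, this
forces $A=\Id-\tau\otimes\tau$. In particular the limit does not depend on
the subsequence.

Test both sides of \eqref{stress} in $x$ with a continuous matrix field of
compact support in space-time. This gives uniformly bounded functions
$\alpha_i(t)$ and $\alpha(t)$ with a common compact support. We have shown
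that, for a.e.\ $t$, $\alpha_i(t)\to\alpha(t)$ along every subsequence on
which $\|h_i(t)\|_{L^2}$ is bounded. Such a subsequence can be chosen
measurably in $t$, so $\alpha$ is measurable. For each $\Lambda$, the
integral of $|\alpha_i-\alpha|$ over $\{t:\|h_i(t)\|_{L^2}\le\Lambda\}$
tends to zero by dominated convergence. The complementary set has measure
at most $3E_0/\Lambda^2$. Letting $\Lambda\to\infty$ proves
\eqref{stress}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have constructed the objects in (a)--(c), and proved (i) and the first
assertion of (iii). Equation \eqref{weak} follows from \eqref{ap1},
\eqref{divS}, Proposition \ref{limit} and \eqref{stress}, since multiples
of $\Id$ do not contribute when $\dv v=0$. This proves (iv).

\emph{Curvature and energy.} Write $\nu=\nu_tdt$. The vector fields
$\langle h_i,\nabla d_i\rangle$ are bounded in $L^2(0,\infty;L^1(\Om))$.
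We may assume that, as Radon measures on $\Om\times[0,\infty)$,
\[
\langle h_i,\nabla d_i\rangle\,dxdt\rightharpoonup f,\qquad
|h_i|^2dxdt\rightharpoonup\omega.
\]
By Proposition \ref{singular}, $f=\langle h,\nabla d\rangle\,dxdt$ and
$\omega\ge|h|^2dxdt$ on $\Reg$. For $\xi\in\R^3$, pass to the limit in
$|h_i+\xi\cdot\nabla d_i|^2\ge0$ by \eqref{stress}, and restrict the result
to the Lebesgue null set $\Sigma$. We get
\[
\omega\lfloor_\Sigma+2\xi\cdot f\lfloor_\Sigma+|\xi^\perp|^2\nu\ge0.
\]
As $\xi$ is arbitrary, $f\lfloor_\Sigma$ vanishes on $\nu$-null sets.
Write $f\lfloor_\Sigma=-H\nu$. Using first rational $\xi$, we see that at
$\nu$-a.e.\ point
\[
\frac{d\omega}{d\nu}-2\xi\cdot H+|\xi^\perp|^2\ge0\qquad
\text{for all }\xi\in\R^3.
\]
Taking $\xi$ parallel to $\tau$ gives $H\cdot\tau=0$, and then $\xi=H$
gives $|H|^2\le d\omega/d\nu$. Altogether,
\begin{equation}
f=\langle h,\nabla d\rangle\,dxdt-H\nu,\qquad
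\omega\ge|h|^2dxdt+|H|^2\nu.\label{force}
\end{equation}
The limit of \eqref{divS} is now \eqref{curv}, which completes (iii).
Property (v) follows from \eqref{energy}, \eqref{force},
Proposition \ref{limit} and lower semicontinuity.

\emph{Brakke's inequality.} An interval $[t_1,t_2]\subset G$ is covered by
finitely many good intervals. By \eqref{tail} and \eqref{gsum} there are
numbers $\beta_j$ with $\sum_j\beta_j<\infty$ such that, for all large $i$
and all $j$,
\[
\Big(\int_{t_1}^{t_2}\!\!\int_\Om|\Delta_jU_i|^2d\mu_t^i\,dt\Big)^{1/2}
\le\beta_j.
\]
By Proposition \ref{limit}(3) and (4), the same bound holds for
$\Delta_ju$ and $\mu_t$. Hence $u$ has a trace in $L^2(\mu_tdt)$. Since
$P_Nu\to u$ in $L^2(dxdt)$, the trace agrees with $u$ for the absolutely
continuous part of $\mu_tdt$. By \eqref{local},
\begin{align*}
\mu^i_{t_2}(\phi)-\mu^i_{t_1}(\phi)
=&\int_{t_1}^{t_2}\!\!\int_\Om-\phi|h_i|^2
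-\nabla\phi\cdot\langle h_i,\nabla d_i\rangle\,dxdt\\
&+\int_{t_1}^{t_2}\!\!\int_\Om U_i\cdot\big(\phi\langle h_i,\nabla d_i\rangle
+(\nabla d_i\odot\nabla d_i)\nabla\phi\big)\,dxdt.
\end{align*}
Replacing $U_i$ by $P_NU_i$ changes the right-hand side by at most
$C\sum_{j>N}\beta_j$, where $C$ is independent of $i$ and $N$. After this
replacement we let $i\to\infty$, using \eqref{stress}, \eqref{force} and
the uniform convergence of $P_NU_i$. For the term with $|h_i|^2$ we use
lower semicontinuity. The other terms do not concentrate at $t_1$ or
$t_2$, because they are bounded in $L^2(t_1,t_2;L^1(\Om))$. Finally we let
$N\to\infty$. Since $H\cdot\tau=0$, the resulting integrand is
$\mathcal B_t(\phi)$. This proves (vi).

\emph{Higher regularity.} The measures
\[
\mathcal T(t)=(u\otimes u+\nabla d\odot\nabla d)\,dx
-\tau\otimes\tau\,\nu_t
\]
have bounded mass. By \eqref{weak},
\begin{equation}
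\Delta_ju(t)=\Delta_j\ee^{-tL}u_0
-\int_0^t\Delta_j\ee^{-(t-s)L}\,\mathbb P\dv\mathcal T(s)\,ds.
\label{duhamel}
\end{equation}
Let $\mathcal C^0=L^\infty_{loc}(\Reg)$. For non-integer $\theta>0$, let
$\mathcal C^\theta$ be the class of functions on $\Reg$ which are locally
bounded in time with values in the H\"older space $C^\theta$ in $x$. By
Proposition \ref{singular}, $u,\nabla d\in\mathcal C^0$.

Suppose that $u,\nabla d\in\mathcal C^\theta$. Then
$\mathcal T\in\mathcal C^\theta$. Let $\chi\in C_c^\infty(\Reg)$ equal $1$
near a closed cylinder $Q\subset\Reg$, and split
$\mathcal T=\chi\mathcal T+(1-\chi)\mathcal T$ in \eqref{duhamel}. All
spatial moments of $\mathcal K_j$ vanish. By \eqref{kernel} and Taylor's
formula, the first part therefore contributes $O(2^{j(m-1-\theta)})$ to
$\nabla^m\Delta_ju$. The second part is supported at a positive distance
from $Q$, so by \eqref{kernel} it contributes $O(2^{-jn})$ on $Q$ for every
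$n$. The same is true of the term containing $u_0$. Summation over $j$
gives $u\in\mathcal C^{\theta'}$ for every non-integer
$\theta'\in(0,\theta+1)$. By \eqref{director},
$(\p_t-\Delta)(\chi d)\in\mathcal C^\theta$, and the same estimate for the
heat kernel gives $\nabla d\in\mathcal C^{\theta'}$. By iteration, all
spatial derivatives of $u$ and $d$ are locally bounded in $\Reg$.

By \eqref{director} the same holds for $\p_td$. Finally,
$\p_tu=-Lu-\mathbb P\dv\mathcal T$. The kernels of $\Delta_jL$ and
$\Delta_j\mathbb P\dv$ have vanishing moments and satisfy \eqref{kernel}
with $t=0$, up to a fixed power of $2^j$. Splitting $u$ and $\mathcal T$
with $\chi$ as before shows that all spatial derivatives of $\p_tu$ are
locally bounded in $\Reg$. This proves (ii) and finishes the proof.
\end{proof}

\end{document}
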